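\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[headings]{fullpage}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{cor*}{Corollary}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\HH}{\mathrm{H}}
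\newcommand{\ab}{\mathrm{ab}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\geo}{\mathrm{geo}}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\spf}{Spf}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}
\title{Abelianization growth in fundamental groups of arithmetic schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Steklov proved that the image of the geometric fundamental group in the
\'etale fundamental group of an arithmetic scheme is FAb. We prove the optimal
quantitative form of this theorem: the abelianization of an open subgroup has
order at most exponential in the index. Over every ring of integers we
construct regular projective arithmetic surfaces for which exponential growth
occurs. The upper bound comes from Faltings heights, and the examples come from
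mod $p$ homology covers of Golod--Shafarevich towers.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Let $F$ be a number field. By an \emph{arithmetic scheme} over $\cO_F$ we mean
a normal scheme $\X$ of finite type over $\cO_F$ whose structure morphism is
flat and surjective and has geometrically connected generic fiber. We study the
finitely generated profinite group
\[
\pi_1^{\geo}(\X/\cO_F):=\im\bigl(\pi_1(\X_{\overline F})\to\pi_1(\X)\bigr).
\]
Answering a question of Bost--Charles \cite{BC}, Chenal \cite{Ch} and
Keller--Pagano \cite{KP} showed that it can be infinite. Steklov
\cite[Theorem A]{St} then proved that it is always \emph{FAb}, that is, $H^\ab$
is finite for each open subgroup $H$.

One may view Steklov's theorem as a geometric counterpart of the finiteness of
class numbers. In an unramified tower of number fields more is true: by
Minkowski's bound, class numbers grow at most exponentially with the degree.
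Our first result is the geometric counterpart of this estimate. It requires no
additional hypothesis on $\X$.

\begin{theoremA}[See Theorem \ref{thm:upper}]
Let $\X$ be an arithmetic scheme over $\cO_F$. There is a constant
$D=D(\X/\cO_F)$ such that every open subgroup
$H\subset\pi_1^{\geo}(\X/\cO_F)$ of index $n$ satisfies
\[
\#H^\ab\leq D^{\,n}.
\]
\end{theoremA}

The same estimate follows for the whole group $\pi_1(\X)$, see Corollary
\ref{cor:full}. This sharpens the theorem of Schmidt \cite[Corollary 3.3]{Sch}
that $\pi_1(\X)$ is FAb.

Our second result shows that the exponent $n$ cannot be replaced by any function
that is $o(n)$. This remains so if one prescribes the base field, considers only
regular projective surfaces, and retains only the $p$-part of $H^\ab$.

\begin{theoremB}[See Theorem \ref{thm:lower}]
For every number field $F$ and every prime $p$ there are a regular projective
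arithmetic surface $\X/\cO_F$ and open normal subgroups
$H_i\subset\pi_1^{\geo}(\X/\cO_F)$ of index $n_i\to\infty$ admitting surjections
\[
H_i^\ab\twoheadrightarrow(\Z/p\Z)^{n_i}.
\]
If $F$ is replaced by a suitable finite extension, one can moreover require
$\X(\cO_F)\neq\emptyset$.
\end{theoremB}

We do not know whether exponential growth can occur for a scheme over $\Z$ that
admits a section.

Bounds as in Theorem A are a known consequence of property $(\tau)$, by
Lubotzky--Weiss \cite{LW}. One might therefore hope to strengthen FAb all the
way to $(\tau)$. The examples show that this is impossible.

\begin{cor*}[See Corollary \ref{cor:tau}]
For the surfaces constructed in Theorem B, the Cayley graphs of the finite
quotients of $\pi_1^{\geo}(\X/\cO_F)$, taken with respect to a finite generating
set of the topological fundamental group of $\X(\C)$, do not form a family of
expanders.
\end{cor*}

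\subsection{Heights and homology covers}
Theorem A reduces to the case of a smooth curve with a section. An open subgroup
of index $n$ then defines a curve $Y$ of genus $g=O(n)$, and an unramified
abelian cover of $Y$ with group $A$ comes from an isogeny
$J'\to\mathrm{Jac}(Y)$ of degree $\#A$. We expand the N\'eron differentials of
$J'$ along the $n$ lifts of the section. They are determined by a bounded number
of Taylor coefficients at each lift, and this gives
\[
h(J')\leq O(g)-\tfrac12\log\#A
\]
for the Faltings height. Bost's lower bound for $h(J')$ is linear in $g$, so
$\log\#A=O(n)$. Ramification at the cusps is bounded separately.

For Theorem B we start with an infinite pro-$p$ tower of curves over $\PP^1$
which is obtained $p$-adically by gluing copies of finitely many affinoids. We
adjoin \emph{all} geometric \'etale $\Z/p\Z$-covers of all curves in the tower.
The main point is that one finite cover of $\PP^1$ absorbs all ramification of
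this much larger tower, including the wild ramification above $p$.

\subsection{Related work}
The proof of \cite[Theorem A]{St} uses Frobenius weights. The integer furnished
by \cite[Proposition 2.2]{St} involves all exterior powers of the first
cohomology of a cover, and for curves the Weil bounds give only a doubly
exponential estimate for it in terms of the genus. We do not use weights. We do
follow \cite{St} in producing a section by the theorem of Rumely and
Moret-Bailly and, for the cusps, in descending covers to the maximal unramified
extension of the base.

Lu \cite{Lu} used the drop of the Faltings height under \'etale isogenies to
prove that $\pi_1^{\geo}$ of a N\'eron model is finite, and remarked that Bost's
bound makes this effective. Our contribution to this approach is an estimate
that is uniform over all covers of a curve. Evaluating on jets to bound an
arithmetic degree is a simple instance of Bost's slope method \cite{Bo}.

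The tower in Section \ref{sec:tower} is a version, for arbitrary $p$, of the one
constructed by Chenal \cite{Ch} for $p=2$. The paired branch points, the
Galois-invariant quotient and the treatment of tame inertia are taken from there.
The use of $O(g/\log g)$ bad primes also appears in \cite{KP}, and for cutting
towers by deep relations see \cite{HMR}. The additional ingredients in Theorem B
are the homology cover of Section \ref{sec:homology} and the descent to a
prescribed base field. For linear growth of $p$-ranks of class groups in towers
of number fields, which is obtained from split primes, see \cite{HM}.

\subsection*{Notation}
Generators, abelianizations and homomorphisms of profinite groups are understood
topologically. We write $\Phi(G)$ for the Frattini subgroup of a pro-$p$ group
$G$, and $\Gal_K$ for the absolute Galois group of a field $K$. For a number
field $E$, the maximal extension unramified at all finite places is $E^\nr$. An
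\textbf{arithmetic surface} is an arithmetic scheme of relative dimension $1$.

\section{Abelian covers of curves}

\subsection{Faltings heights}
Let $J$ be a semistable abelian variety of dimension $g\geq1$ over a number field
$E'$. Let $\omega_J$ be the $\cO_{E'}$-module of invariant $1$-forms on its
N\'eron model. For any $0\neq\alpha\in\det\omega_J$, the Faltings height is
\[
h(J)=\frac{1}{[E':\Q]}\Bigl(\log\#(\det\omega_J/\cO_{E'}\alpha)
-\sum_{\sigma\colon E'\to\C}\log\|\alpha\|_\sigma\Bigr),\qquad
\|\alpha\|_\sigma^2:=2^{-g}\Bigl|\int_{J_\sigma(\C)}\alpha\wedge\bar\alpha\Bigr|.
\]
A non-zero linear map $\Lambda\colon\det\omega_J\to\cO_{E'}$ embeds
$\det\omega_J/\cO_{E'}\alpha$ into $\cO_{E'}/(\Lambda(\alpha))$. Hence
\begin{equation}\label{eq:slope}
h(J)\leq\max_\sigma\,\log\frac{|\sigma\Lambda(\alpha)|}{\|\alpha\|_\sigma}.
\end{equation}

\begin{thm}[Bost, see {\cite[Corollaire 8.4]{GR}}]\label{thm:bost}
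There is an absolute constant $\beta\geq0$ such that $h(J)\geq-\beta\dim J$ for
every semistable abelian variety $J$ over a number field.
\end{thm}

For a holomorphic $1$-form on a Riemann surface we put
$\|\eta\|^2=\frac i2\int\eta\wedge\bar\eta$. We will use the standard fact that,
for an orthonormal basis $\eta_1,\dots,\eta_g$ of the holomorphic forms on a
compact Riemann surface, the form $\eta_1\wedge\dots\wedge\eta_g$ on its Jacobian
has norm $1$.

\subsection{Unramified covers}\label{sec:curves}
In the rest of this section $E$ is a number field, $\cC/\cO_E$ is a smooth
arithmetic surface with affine generic fiber $C$, and $c\in\cC(\cO_E)$ is a
section with free conormal module. The formal completion of $\cC$ along $c$ is
then isomorphic to $\spf\cO_E[[t]]$, and we fix such an isomorphism. Let $g_C$ be
the genus of $C$, let $r\geq 1$ be its number of geometric cusps, and set
\[
m:=2g_C+r,\qquad \Gamma:=\pi_1^{\geo}(\cC/\cO_E).
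\]

Let $H\subset\Gamma$ be open of index $n$. It defines a connected finite \'etale
cover of $C_{\overline E}$ of degree $n$. Let $Y$ be the smooth completion of
this cover and $g$ its genus. The Riemann--Hurwitz formula gives
$2g-2\leq n(m-2)$, so that
\begin{equation}\label{eq:genus}
2g\leq mn.
\end{equation}
A finite abelian quotient $A$ of $H$ defines a Galois cover $Z\to Y$ of smooth
projective curves with group $A$, which can only ramify above the cusps of $C$.

\begin{prop}\label{prop:unramified}
There is a constant $R\geq1$, independent of $H$ and $A$, such that
\[
\#A\leq(e^\beta R)^{2g}
\]
whenever $Z\to Y$ is unramified.
\end{prop}
\begin{proof}
For each embedding $\sigma\colon E\to\C$ fix an open disc
$U_\sigma\subset C_\sigma(\C)$ around $c$. Let $\eta$ be a holomorphic form on
$U_\sigma$ with formal expansion $\sum_ja_jt^j\,dt$. The numbers
$a_0,\dots,a_{m-1}$ are fixed linear combinations of the first $m$ Taylor
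coefficients of $\eta$ in a holomorphic coordinate. So there is an $R\geq 1$,
independent of $\sigma$ and $\eta$, with
\begin{equation}\label{eq:cauchy}
|a_j|\leq R\,\|\eta\|_{L^2(U_\sigma)}\qquad(0\leq j<m).
\end{equation}

If $g=0$, then $A$ is trivial, so let $g\geq1$. Choose an Abel--Jacobi map
$\iota\colon Y\to J:=\mathrm{Jac}(Y)$. The cover $Z\to Y$ is the pullback along
$\iota$ of an isogeny $\phi\colon J'\to J$ of degree $\#A$. Write
$\iota'\colon Z\to J'$ for the projection. Let $y_1,\dots,y_n\in Y$ be the points
above $c$, and choose $z_i\in Z$ above $y_i$. All these data are defined over a
finite extension $E'/E$ over which $J'$ is semistable. By means of $\iota^*$ and
$\phi^*$ we identify
\[
V:=\HH^0(Y,\Omega^1)=\HH^0(J,\Omega^1)=\HH^0(J',\Omega^1).
\]
For $\eta\in V$, the form $\iota'^*\eta$ is then the pullback of $\eta$ along
$Z\to Y$.

Step 1: We construct a non-zero linear form $\Lambda$ on $\det V$.

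The formal parameter $t$ at $c$ is also a formal parameter at each $y_i$. For
$1\leq i\leq n$ and $0\leq j<m$ let $\lambda_{ij}(\eta)\in E'$ be the coefficient
of $t^j\,dt$ in the expansion of $\eta\in V$ at $y_i$. A form killed by all
$\lambda_{ij}$ has at least $mn>2g-2$ zeros and therefore vanishes. So some $g$
of the $\lambda_{ij}$ form a basis of $V^\vee$. Let $\Lambda$ be their exterior
product.

Step 2: We have $\Lambda(\det\omega_{J'})\subset\cO_{E'}$.

Let $H':=\ker(H\to A)$. Choose an open normal subgroup $N\subset\pi_1(\cC)$ with
$N\cap\Gamma\subset H'$. Then $H'N\cap\Gamma=H'$. Consider the finite \'etale
cover of $\cC$ defined by $H'N$. After enlarging $E'$, its base change to
$\cO_{E'}$ has a connected component $\cZ$ whose generic fiber is the part of $Z$
above $C$. The scheme $\cZ$ is smooth over $\cO_{E'}$, so $\iota'$ extends to a
morphism from $\cZ$ to the N\'eron model of $J'$. For $\eta\in\omega_{J'}$, the
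form $\iota'^*\eta$ therefore extends to a section of $\Omega^1_{\cZ/\cO_{E'}}$.

As $\cZ\to\cC_{\cO_{E'}}$ is finite \'etale, $z_i$ extends to a section of $\cZ$
above $c$, and the completion of $\cZ$ along it is $\spf\cO_{E'}[[t]]$. Thus the
expansion of $\iota'^*\eta$ at $z_i$ lies in $\cO_{E'}[[t]]\,dt$. This is also
the expansion of $\eta$ at $y_i$, so $\lambda_{ij}(\eta)\in\cO_{E'}$.

Step 3: We estimate $\Lambda$ at an embedding $\sigma\colon E'\to\C$.

The disc $U_{\sigma|_E}$ lifts isomorphically to a neighborhood of each $y_i$. By
\eqref{eq:cauchy}, each $\lambda_{ij}$ has norm at most $R$ on
$V\otimes_\sigma\C$. Let $\alpha$ be the exterior product of an orthonormal basis
of this space. Hadamard's inequality gives $|\Lambda(\alpha)|\leq R^g$. The norm
of $\alpha$ is $1$ on $J$, and hence $(\#A)^{1/2}$ on $J'$. Now Theorem
\ref{thm:bost} and \eqref{eq:slope} yield
\[
-\beta g\leq h(J')\leq g\log R-\tfrac12\log\#A.\qedhere
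\]
\end{proof}

\subsection{Inertia at the cusps}
The field $E^\nr\cap\Q(\mu_\infty)$ lies in the narrow Hilbert class field of
$E$. So its degree $s$ over $\Q$ is finite.

\begin{prop}\label{prop:cusps}
Let $A$ be a finite abelian quotient of $H$, and let $I\subset A$ be generated by
the inertia groups of $Z\to Y$. Then $\#I\leq3^{srn}$.
\end{prop}
\begin{proof}
Put $L:=E^\nr$. The point $c$ gives a decomposition
$\pi_1(C_L)=\pi_1(C_{\overline E})\rtimes\Gal_L$. Since $c$ is integral, $\Gal_L$
has trivial image in $\pi_1(\cC)$. Hence $\pi_1(C_L)$ has image $\Gamma$. It
follows that $Y$ descends to a curve $Y_L$ over $L$, compatibly with the map to
$C$, and that $Z\to Y$ descends to a Galois cover of $Y_L$ with group $A$.

Let $y$ run through the closed points of $Y_L$ above the cusps of $C_L$, and put
$d_y:=[\kappa(y):L]$. Then $\sum_yd_y\leq rn$. Since $A$ is abelian, all
geometric points above $y$ have the same inertia group $I_y$, say of order $e_y$.
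The decomposition group acts on $I_y\simeq\mu_{e_y}$ through the cyclotomic
character. This action is trivial, so $\mu_{e_y}\subset\kappa(y)$. Writing
$\varphi$ for Euler's function, we obtain
\[
\varphi(e_y)\leq s\,[L(\mu_{e_y}):L]\leq s\,d_y.
\]
Every integer $a\geq1$ satisfies $a\leq2\varphi(a)^2\leq3^{\varphi(a)}$. Thus
$\#I\leq\prod_ye_y\leq3^{srn}$.
\end{proof}

\begin{cor}\label{cor:curves}
Every open subgroup $H\subset\pi_1^{\geo}(\cC/\cO_E)$ of index $n$ satisfies
\[
\#H^\ab\leq\bigl(3^{sr}(e^\beta R)^m\bigr)^n.
\]
\end{cor}
\begin{proof}
It suffices to bound every finite abelian quotient $A$ of $H$. Apply Proposition
\ref{prop:cusps} to $I$, and Proposition \ref{prop:unramified} together with
\eqref{eq:genus} to $A/I$.
\end{proof}

\section{\'Etale fundamental groups}

\subsection{Reduction to curves}
By the theorem of Rumely and Moret-Bailly \cite[Th\'eor\`eme 0.7]{MB}, an
arithmetic scheme over $\cO_F$ has an $\cO_E$-point for some finite extension
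$E/F$.

\begin{lem}\label{lem:curve}
Let $\X/\cO_F$ be an arithmetic scheme whose generic fiber $X$ has dimension
$d\geq1$. There are a finite extension $E/F$, a pair $(\cC,c)$ over $\cO_E$ as in
Section \ref{sec:curves}, and an $\cO_F$-morphism $\cC\to\X$ such that
$\pi_1(C_{\overline E})\to\pi_1(X_{\overline F})$ is surjective.
\end{lem}
\begin{proof}
The scheme $X_{\overline F}$ is normal and connected. By Noether normalization,
some dense open $X'\subset X$ is finite \'etale over the complement of a
hypersurface $T\subset\mathbb A^d_F$. The map
$\pi_1(X'_{\overline F})\to\pi_1(X_{\overline F})$ is surjective. The fibers of
$\X$ over $\cO_F$ have dimension $d$, while those of the closure of
$X\setminus X'$ have smaller dimension. So the complement of this closure is again
an arithmetic scheme, and we may assume $X=X'$. Choose $x\in\X(\cO_E)$ for some
$E$, and let $o\in\mathbb A^d(E)\setminus T$ be the image of its generic point.

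For a general line $\ell$ through $o$, which we can take to be defined over $E$,
the inclusion $\ell\setminus T\to\mathbb A^d\setminus T$ is surjective on
geometric fundamental groups. We recall Zariski's argument over $\C$. Blow up $o$
and project to the space of lines through $o$. Over a dense open set this is a
topological fibration, with a section given by the exceptional divisor. The
fundamental group of its total space is generated by the fiber and the section,
and it surjects onto $\pi_1(\mathbb A^d\setminus T)$. The section is contracted
to $o$, so the fiber alone surjects.

The preimage $C\subset X_E$ of $\ell$ is therefore a smooth, affine,
geometrically connected curve, and
$\pi_1(C_{\overline E})\to\pi_1(X_{\overline F})$ is surjective. Its closure in
$\X_{\cO_E}$ contains the section $x$. Resolve the singularities of this closure
without changing the generic fiber \cite{Li}. By properness $x$ lifts to a section
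$c$ of the resolution. A section of a regular scheme of finite type over $\cO_E$
lies in the smooth locus \cite[3.1, Proposition 2]{BLR}, and we let $\cC$ be this
locus. After a further finite base change the conormal module of $c$ is free.
\end{proof}

\subsection{Arithmetic schemes}
We say that a profinite group $G$ has \textbf{property (E)} if there is a
constant $D$ with $\#H^\ab\leq D^{[G:H]}$ for all open subgroups $H\subset G$.

\begin{lem}\label{lem:E}
Property (E) passes to quotients and to extensions. A profinite group with an
open subgroup having property (E) also has it.
\end{lem}
\begin{proof}
An open subgroup of a quotient is the image of an open subgroup of the same index.
Now let $H\subset G$ be open. If $N\subset G$ is closed and normal, and
$G'\subset G$ is open, then
\[
\#H^\ab\leq\#(H\cap N)^\ab\cdot\#(HN/N)^\ab,\qquad
\#H^\ab\leq[G:G']\cdot\#(H\cap G')^\ab.
\]
The indices $[N:H\cap N]$, $[G:HN]$ and $[G':H\cap G']$ are all at most $[G:H]$.
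\end{proof}

\begin{thm}\label{thm:upper}
For every arithmetic scheme $\X/\cO_F$, the group $\pi_1^{\geo}(\X/\cO_F)$ has
property (E).
\end{thm}
\begin{proof}
The group is trivial if $\dim\X_F=0$. Otherwise it is a quotient of
$\pi_1^{\geo}(\cC/\cO_E)$, with $\cC$ as in Lemma \ref{lem:curve}. We conclude by
Corollary \ref{cor:curves} and Lemma \ref{lem:E}.
\end{proof}

\begin{cor}\label{cor:full}
For every arithmetic scheme $\X/\cO_F$, the group $\pi_1(\X)$ has property (E).
\end{cor}
\begin{proof}
Choose $x\in\X(\cO_E)$ for some finite extension $E/F$. Since $\X$ is normal, the
image of $\pi_1(\X_E)$ in $\pi_1(\X)$ is open. The point $x$ shows that this image
is an extension of a quotient of $\pi_1(\cO_E)$ by $\pi_1^{\geo}(\X/\cO_F)$. By
Lemma \ref{lem:E} it remains to treat $\pi_1(\cO_E)$.

Let $E'\subset E^\nr$ have degree $n$ over $E$, so that the discriminants satisfy
$|d_{E'}|=|d_E|^n$. Each ideal class of $E'$ contains an integral ideal of norm at
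most $|d_{E'}|^{1/2}$. There are at most
$|d_{E'}|\zeta_{E'}(2)\leq2^{[E':\Q]}|d_{E'}|$ such ideals. Hence the narrow class
group $\pi_1(\cO_{E'})^\ab$ has order at most $(4^{[E:\Q]}|d_E|)^n$.
\end{proof}

\section{Examples with exponential growth}

\subsection{Unramified extensions of function fields}
Let $\cK$ be the function field of a curve over a number field. We call a Galois
extension $\Omega/\cK$ \textbf{unramified} if every discrete valuation of $\cK$
has trivial inertia groups in $\Gal(\Omega/\cK)$. Valuations that are non-trivial
on the constants are included. This property is preserved by finite extension of
$\cK$. By purity of the branch locus, it implies that the normalization of any
regular model of $\cK$ in a finite subextension of $\Omega$ is \'etale.

The next lemma will allow us to prescribe the field of constants.

\begin{lem}\label{lem:descent}
Let $F$ be a number field and $\cL/F(t)$ a finite Galois extension. There is a
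finite extension $\cK/F(t)$ such that $F$ is algebraically closed in $\cK$ and
$\cK\cL/\cK$ is unramified.
\end{lem}
\begin{proof}
Let $d:=[\cL:F(t)]$. Choose a primitive element of $\cL$ whose minimal polynomial
$f_1(T)$ has coefficients in $\cO_F[t]$, and let $\delta_1$ be the discriminant of
$f_1$. After translating $t$ by an integer we have $\delta_1(0)\neq0$. Put
$t_1:=t$ and $t_2:=1/t$, and choose $f_2$ and $\delta_2$ in the same way over
$\cO_F[t_2]$. Set
\[
g_j(T):=f_j(T)+\delta_j^3\,t_j^{\nu_j}\qquad(j=1,2),
\]
where $\nu_j\geq1$ is large and $3\deg\delta_j+\nu_j$ is prime to $d$. The Newton
polygon shows that $g_j$ is irreducible over $\overline F((1/t_j))$. Let
$\theta_j$ be a root of $g_j$ and put $\cK:=F(t,\theta_1,\theta_2)$.

Since $g_1$ is separable modulo $t$, the field $\overline F(t,\theta_1)$ embeds
into $\overline F((t))$, over which $g_2$ is irreducible. Hence
$[\cK\overline F:\overline F(t)]=d^2=[\cK:F(t)]$, and $F$ is algebraically closed
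in $\cK$.

Let $v$ be a discrete valuation of $\cK$ and choose $j$ with $v(t_j)\geq0$. If
$v(\delta_j)=0$, then $f_j$ has separable reduction and $v$ is unramified in
$\cK\cL$. Suppose $v(\delta_j)>0$. The element $\theta_j$ is $v$-integral, and
$\delta_j$ lies in the ideal $(f_j,f_j')$ of $\cO_F[t_j][T]$. As
$v(f_j(\theta_j))\geq3v(\delta_j)$, this forces
$v(f_j'(\theta_j))\leq v(\delta_j)$. Thus $v(f_j(\theta_j))>2v(f_j'(\theta_j))$.
By Hensel's lemma $f_j$ has a root in the completion $\cK_v$. Since $\cL/F(t)$ is
Galois, $v$ splits completely in $\cK\cL$.
\end{proof}

\subsection{A Golod--Shafarevich tower}\label{sec:tower}
This subsection adapts the construction of \cite{Ch}. Fix a prime $p$. Put
$F_0:=\Q(\mu_p)$, and let $K:=\Q_p(\mu_p)$ be its completion at the unique prime
above $p$, with $|p|=p^{-1}$. We fix an embedding $\Qb\subset\overline K$ and
identify $\mu_p$ with $\F_p$. Let $k\geq4$ be a large power of $p$, and set
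\[
B:=\{\,i,\ i+p^9k\ :\ 1\leq i\leq k\,\},\qquad
S:=\{\text{primes}\leq2p^9k\}.
\]
The $2k$ points of $B$ and the point $\infty$ are disjoint sections of the
projective line over $\cO_{F_0}[1/S]$, with coordinate $t$. Let $\cU$ be the
complement of $B$ in this scheme, and $U$ its generic fiber. By blowing up closed
points of $\PP^1_{\cO_{F_0}[1/p]}$ outside $\cU$, we obtain a regular scheme
$\cP\supset\cU$, proper over $\cO_{F_0}[1/p]$, in which $\cD:=\cP\setminus\cU$ is
a strict normal crossings divisor.

Let $\Delta$ be the largest pro-$p$ quotient of $\pi_1(U_{\Qb},\infty)$ in which
the inertia groups at $B$ have order dividing $p$. It is generated by $2k-1$
elements. The point $\infty$ gives an action of $\Gal_{F_0}$ on $\Delta$. By
Kummer theory the action on $\Delta/\Phi(\Delta)$ is trivial, so the image of
$\Gal_{F_0}$ in $\Aut(\Delta)$ is a pro-$p$ group. By the homotopy exact sequence
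for $\cU$ \cite[XIII, 4.3 and 4.4]{SGA1}, the action factors through
\[
\Sigma:=\pi_1(\cO_{F_0}[1/S])^{(p)},
\]
and the pro-$p$ group $\Pi:=\Delta\rtimes\Sigma$ is a quotient of $\pi_1(\cU)$.
Kummer theory and the $S$-unit theorem show that $\Sigma$ is generated by
$O_p(\#S)$ elements. By Chebyshev's estimate this number is $O_p(k/\log k)$.

We next describe a covering of the rigid analytic projective line over $K$. For
$1\leq i\leq k$ put $u_i:=(t-i)/(p^9k)$, and define affinoids
\begin{align*}
V_i&:=\{|u_i|\leq p^6\},& V_i^+&:=\{|u_i|\leq p^9\},\\
V_0&:=\{|u_i|\geq p^6\text{ for all }i\},&
V_0^+&:=\{|u_i|\geq p^3\text{ for all }i\}.
\end{align*}
The discs $V_i^+=\{|t-i|\leq|k|\}$ for $i\geq 1$ are pairwise disjoint, and
$V_0,\dots,V_k$ cover $\PP^1$. For $i\geq1$ let $W_i\subset W_i^+$ be the
preimages of $V_i\subset V_i^+$ in the cyclic cover
\[
y^p=1-u_i^{-1},
\]
which is branched at $i$ and $i+p^9k$. This cover is a projective line with
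coordinate $y$. If $\zeta\in\mu_p$ and $|y-\zeta|<p^{-1/(p-1)}$, then
$|1-y^p|=p^{-1}|y-\zeta|$. If there is no such $\zeta$, then
$|1-y^p|\geq p^{-2}$. Hence
\[
W_i=\{|y-\zeta|\geq p^{-5}\text{ for all }\zeta\in\mu_p\},\qquad
W_i^+=\{|y-\zeta|\geq p^{-8}\text{ for all }\zeta\in\mu_p\}.
\]
We also put $W_0:=V_0$ and $W_0^+:=V_0^+$. Note that the binomial series for
$(1+h)^{1/p}$ converges when $|h|\leq p^{-3}$.

\begin{prop}\label{prop:tower}
For $k$ large enough there is an infinite quotient $G$ of $\Pi$ with the
following properties.
\begin{enumerate}
\item The group $\Sigma$ has trivial image in $G$, and the inertia groups at $B$
have non-trivial image in $G/\Phi(G)$.
\item The inertia groups of the components of $\cD$ have finite image in $G$.
\item For an open normal subgroup $N$ of $G$ contained in $\Phi(G)$, let
$Y_N\to\PP^1_{F_0}$ be the corresponding cover of smooth projective curves. For
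$0\leq i\leq k$, the preimage of $V_i^+$ in $Y_{N,K}$ is a disjoint union of
copies of the cover $W_i^+\to V_i^+$.
\end{enumerate}
\end{prop}
\begin{proof}
Step 1: We construct covers over $K$ by Harbater's patching method \cite{Ha}.

Let $P$ be the pro-$p$ group $\langle g_1,\dots,g_k\mid g_1^p,\dots,g_k^p\rangle$,
and let $Q$ be a finite quotient of $P$ by a subgroup of $\Phi(P)$. Take the
trivial $Q$-cover of $V_0^+$. Over $V_i^+$ take the $Q$-cover induced from $W_i^+$
along $\F_p\to Q$, $1\mapsto g_i$. The binomial series for $(1-u_i^{-1})^{1/p}$
trivializes the latter over the annulus $V_0^+\cap V_i^+$, so these covers glue.
By rigid GAGA we obtain an algebraic $Q$-cover of $\PP^1_K$. It is \'etale over
$U_K$, and its fiber over $\infty$ is the constant scheme $Q$.

These covers are compatible as $Q$ varies. They define a homomorphism
$\rho\colon\pi_1(U_K,\infty)\to P$ which is trivial on the section $\Gal_K$. It
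maps the inertia groups at $i$ and $i+p^9k$ onto conjugates of
$\langle g_i\rangle$. Hence $\rho$ induces a homomorphism $\Delta\to P$. This is
surjective modulo $\Phi(P)$, and therefore surjective.

Step 2: We make this quotient Galois invariant.

Let $G_1$ be the quotient of $P$ by the relations $\rho(x^{-1}\sigma(x))$, where
$x$ and $\sigma$ run through minimal generating sets of $\Delta$ and $\Sigma$.
These relations lie in $\Phi(P)$. The map $\Delta\to G_1$ is $\Sigma$-invariant,
so it extends to a map $\Pi\to G_1$ that is trivial on $\Sigma$. The group $G_1$
has a presentation with $k$ generators and $O_p(k^2/\log k)$ relations, all in the
Frattini subgroup of the free group. Fix $k$ so large that there are at most
$k^2/8$ relations.

Step 3: We cut down the inertia groups.

Let $\cD$ have $b$ components. Their inertia groups in $G_1$ are procyclic, since
$p$ is invertible on $\cP$. Choose generators $\tau_1,\dots,\tau_b$, and let $G$
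be the quotient of $G_1$ by the relations $\tau_j^{p^\nu}$, with $\nu\geq1$.
Vinberg's form of the Golod--Shafarevich theorem \cite{Vi} says that a pro-$p$
group with $k$ generators and relations of Zassenhaus depths $d_j\geq2$ is
infinite if $1-kx+\sum_jx^{d_j}<0$ for some $0<x<1$. For our presentation and
$x=2/k$, the left side is at most $-\frac12+b(2/k)^{p^\nu}$. Thus $G$ is infinite
for large $\nu$.

Property (2) is clear, and (1) holds because $G/\Phi(G)=P/\Phi(P)$. The
homomorphisms $\pi_1(U_K)\to\Pi\to G$ and $\pi_1(U_K)\to P\to G$ agree on the
geometric fundamental group and are both trivial on $\Gal_K$. So they coincide,
and $Y_{N,K}$ is the cover of Step 1 with $Q=G/N$. This proves (3).
\end{proof}

We fix such $k$ and $G$. From now on $N$ denotes an open normal subgroup of $G$
contained in $\Phi(G)$. By (1), the curve $Y_N$ is geometrically connected and has
ramification index $p$ above each point of $B$. In particular,
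\begin{equation}\label{eq:genusYN}
2g(Y_N)-2=[G:N]\bigl(2k(1-1/p)-2\bigr)\geq2\,[G:N].
\end{equation}

For an affinoid $V$ over $\PP^1$ as above, we write $V^\circ$ for the preimage of
$U$ in $\spec\cO(V)$.

\begin{lem}\label{lem:criterion}
Let $Q=\Gal(\Omega/F_0(t))$ be a quotient of $\Pi$. Suppose that the inertia
groups of the components of $\cD$ and the groups $\pi_1(V_i^\circ)$,
$0\leq i\leq k$, have finite image in $Q$. Then $\Omega$ is unramified over some
finite Galois subextension of $\Omega/F_0(t)$.
\end{lem}
\begin{proof}
We show that there are finitely many finite subgroups of $Q$ whose conjugates
contain the inertia groups of all discrete valuations $v$ of $F_0(t)$. An open
normal subgroup meeting these finite groups trivially then gives the required
subextension.

Case 1: $v(p)=0$. Then $v$ has a center $z\in\cP$. Up to conjugacy, its inertia
group lies in the image of $\pi_1(\spec(\cO^{\mathrm{sh}}_{\cP,z})\setminus\cD)$.
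By Abhyankar's lemma \cite[XIII, Section 5]{SGA1}, this image is abelian and is
generated by inertia groups of the components of $\cD$ through $z$. So it is
finite. Away from the finitely many crossing points, it is either trivial or an
inertia group of a component.

Case 2: $v(p)>0$. The completion of $F_0(t)$ at $v$ is a complete valued extension
of $K$, and $t$ defines a point of some $V_i$ with values in it. So the
decomposition group of $v$ lies in a conjugate of the image of $\pi_1(V_i^\circ)$.
\end{proof}

\subsection{The homology cover}\label{sec:homology}
Let $\Delta_N\subset\Delta$ be the preimage of $N$. Since $Y_N$ already has
ramification index $p$ above $B$, we have $\Delta_N=\pi_1(Y_{N,\Qb})^{(p)}$. Put
\[
\Delta':=\ker(\Delta\to G)=\bigcap_N\Delta_N,\qquad
M:=\Delta'/\Phi(\Delta'),\qquad \tG:=\Delta/\Phi(\Delta').
\]
Thus $\tG$ is an extension of $G$ by the abelian group $M$ of exponent $p$. The
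group $\Sigma$ acts on $\tG$, and there is a Galois equivariant identification
\begin{equation}\label{eq:dual}
\Hom(M,\F_p)=\varinjlim_N\HH^1(Y_{N,\Qb},\F_p).
\end{equation}
Let $\overline\Sigma$ be the image of $\Sigma$ in $\Aut(\tG)$. The quotient
$\cG:=\tG\rtimes\overline\Sigma$ of $\Pi$ sits in an exact sequence
\begin{equation}\label{eq:cG}
1\to M\to\cG\to G\times\overline\Sigma\to1.
\end{equation}
We will show that Lemma \ref{lem:criterion} applies to $\cG$. Wild ramification is
controlled by shrinking $W_i^+$ to $W_i$.

\begin{lem}\label{lem:kummer}
For $0\leq i\leq k$ there is a finitely generated subgroup
$T_i\subset\cO(W_i)^\times$ with the following property. For every finite
extension $L/K$, the restriction to $W_{i,L}$ of any $\mu_p$-torsor on $W^+_{i,L}$
is the Kummer torsor of an element of $L^\times T_i$.
\end{lem}
\begin{proof}
In the coordinate $z=t$ or $z=y$, the affinoid $W_i^+$ is the complement in
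$\PP^1$ of disjoint open discs $|z-c_j|<\varepsilon$ with $c_j\in K$. The affinoid
$W_i$ is the complement of the discs $|z-c_j|<p^3\varepsilon$. Let $T_i$ be
generated by the functions $(z-c_j)/(z-c_1)$.

Every maximal ideal of the Dedekind ring $\cO(W^+_{i,L})$ is generated by
$1/(z-c_1)$ or by $\pi(z)/(z-c_1)^{\deg\pi}$ for an irreducible polynomial $\pi$.
So this ring is principal, and each $\mu_p$-torsor is the Kummer torsor of a unit
$f$. Choose a rational function $f_0\in L(z)$ without poles on $W_i^+$ such that
$|f_0/f-1|\leq p^{-3}$ on $W_i^+$. Over $\overline K$ we have
\[
f_0=f_0(\infty)\prod_\alpha(z-\alpha)^{n_\alpha},\qquad\sum_\alpha n_\alpha=0,
\]
where each $\alpha$ lies in one of the discs $|z-c_j|<\varepsilon$. For this $j$ we
have $|(z-\alpha)/(z-c_j)-1|\leq p^{-3}$ on $W_i$. Hence on $W_{i,L}$ the function
$f$ is an element of $L^\times T_i$ times a function $1+h$ with $|h|\leq p^{-3}$.
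The last factor is a $p$-th power.
\end{proof}

\begin{lem}\label{lem:galois}
The following groups have finite image in $\overline\Sigma$:
\begin{enumerate}
\item the inertia group of any prime $\mathfrak q\nmid p$ of $F_0$;
\item the decomposition group $\Gal_K$.
\end{enumerate}
\end{lem}
\begin{proof}
The group $\overline\Sigma$ acts trivially on $G$. On the kernel of
$\overline\Sigma\to\Aut(M)$, the assignment
$\sigma\mapsto(x\mapsto\sigma(x)x^{-1})$ is an injective homomorphism to the group
of maps $\tG\to M$. So this kernel is abelian and killed by $p$.

(1) By Proposition \ref{prop:tower} (2) and (3), Lemma \ref{lem:criterion} applies
to $G$. So there is an $N_1$ such that $F_0(Y_N)/F_0(Y_{N_1})$ is unramified for
all $N\subset N_1$. Choose a finite extension $F_1/F_0$ over which $Y_{N_1}$ has a
regular semistable model. The normalization of this model in $Y_{N,F_1}$ is
\'etale over it, hence semistable. Thus all $Y_N$ with $N\subset N_1$ have
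semistable reduction over the same field $F_1$.

Let $\sigma$ lie in an inertia group of $F_1$ above $\mathfrak q$. By
\cite[IX, 3.5]{SGA7} we have $(\sigma-1)^2=0$, and hence $\sigma^p=1$, on
$\HH^1(Y_{N,\Qb},\F_p)$. By \eqref{eq:dual}, $\sigma^p$ acts trivially on $M$, so
$\sigma^{p^2}=1$ in $\overline\Sigma$. The image in $\overline\Sigma$ of the
inertia group of $\mathfrak q$ is procyclic and has an open subgroup of finite
exponent. It is therefore finite.

(2) We claim that
\begin{equation}\label{eq:unipotent}
(\sigma-1)(\tau-1)=0\quad\text{on }\HH^1(Y_{N,\overline K},\F_p)
\quad\text{for all }\sigma,\tau\in\Gal_K.
\end{equation}
Call the connected components of the preimages of $V_0,\dots,V_k$ in $Y_{N,K}$
\emph{pieces}. They form an admissible covering. By Proposition \ref{prop:tower}
(3), each piece is a copy of some $W_i$ inside a copy of $W_i^+$, over $K$. Two
distinct pieces are disjoint or meet in a copy of a circle $\{|u_i|=p^6\}$, which
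is geometrically connected. No three pieces meet.

Represent $\xi\in\HH^1(Y_{N,\overline K},\F_p)$ by a torsor on $Y_{N,L}$, with
$L/K$ finite Galois. By Lemma \ref{lem:kummer}, on each piece it is the Kummer
torsor of a product $af$, where $a\in L^\times$ and $f$ is defined over $K$. On
this piece $\tau\xi-\xi$ is then the Kummer torsor of the constant $\tau(a)/a$.
After enlarging $L$, the torsor $\tau\xi-\xi$ is trivial on every piece. It is
thus obtained by gluing trivial torsors along the circles by constants in $\F_p$.
The same constants define a torsor over $K$, which is algebraic by rigid GAGA. So
$\tau\xi-\xi$ is $\Gal_K$-invariant, and this proves \eqref{eq:unipotent}.

By \eqref{eq:dual} and \eqref{eq:unipotent}, the image of $\Gal_K$ in $\Aut(M)$ is
abelian and killed by $p$. So its image in $\overline\Sigma$ is an extension of
two such groups. The maximal abelian extension of exponent $p$ of a $p$-adic field
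is finite. Applying this twice proves (2).
\end{proof}

\begin{prop}\label{prop:homology}
Let $\Omega/F_0(t)$ be the extension with Galois group $\cG$. Then $\Omega$ is
unramified over a finite subextension of $\Omega/F_0(t)$.
\end{prop}
\begin{proof}
We check the hypotheses of Lemma \ref{lem:criterion}. The inertia groups of the
horizontal components of $\cD$ have order $p$. The inertia group of a vertical
component is procyclic. Its image in $G\times\overline\Sigma$ is finite by
Proposition \ref{prop:tower} (2) and Lemma \ref{lem:galois} (1). As $M$ is killed
by $p$, its image in $\cG$ is finite by \eqref{eq:cG}.

By Lemma \ref{lem:galois} (2) there is a finite extension $L/K$ such that $\Gal_L$
has trivial image in $\overline\Sigma$. Consider the homomorphism
\[
\pi_1\bigl((W^+_{i,L})^\circ\bigr)\to\cG.
\]
Its image in $\overline\Sigma$ is trivial by the choice of $L$, and its image in
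$G$ is trivial by Proposition \ref{prop:tower} (3). So it takes values in $M$. It
kills the inertia groups above $B$, because $W_i^+\to V_i^+$ has ramification index
$p$ there. Each character of $M$ therefore defines a $\mu_p$-torsor on $W^+_{i,L}$.

Since $L^\times/L^{\times p}$ is finite, Lemma \ref{lem:kummer} shows that these
torsors have only finitely many distinct restrictions to $W_{i,L}$. Every character
of a closed subgroup of $M$ extends to $M$. So the image of $\pi_1(W_{i,L}^\circ)$
in $M$ has finitely many characters and is finite. Finally
$W_{i,L}^\circ\to V_i^\circ$ is finite \'etale, so $\pi_1(V_i^\circ)$ has finite
image in $\cG$.
\end{proof}

\subsection{Regular projective arithmetic surfaces}

\begin{thm}\label{thm:lower}
Let $F$ be a number field. There are a regular projective arithmetic surface
$\X/\cO_F$ and open normal subgroups $H_i\subset\pi_1^{\geo}(\X/\cO_F)$ of index
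$n_i\to\infty$ such that
\[
\dim_{\F_p}H_i^\ab/pH_i^\ab\geq n_i.
\]
Over a suitable finite extension of $F$ there is such a surface with a section.
\end{thm}
\begin{proof}
By Proposition \ref{prop:homology} there is a finite Galois extension $\cL/F(t)$
containing $F_0(t)$ such that $\Omega\cL/\cL$ is unramified. Choose $\cK/F(t)$ as
in Lemma \ref{lem:descent}. It is the function field of a geometrically connected
curve over $F$. Let $\X/\cO_F$ be a regular projective model of this curve, and put
$\Gamma:=\pi_1^{\geo}(\X/\cO_F)$.

The extensions $\cK\cL/\cK$ and $\Omega\cK\cL/\cK\cL$ are unramified. By purity the
normalization of $\X$ in $\cK\cL$ is \'etale over $\X$, and in particular regular.
By purity again, the normalization of $\X$ in any finite subextension of
$\Omega\cK\cL/\cK$ is \'etale. So the kernel of $\Gal_\cK\to\pi_1(\X)$ fixes
$\Omega$. Now $\Gamma$ is the image of $\Gal_{\cK\Qb}$ in $\pi_1(\X)$, and
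$\Gal(\Omega\Qb/\Qb(t))=\tG$. Restriction therefore gives a homomorphism
\[
\Gamma\to\tG,
\]
whose image has finite index, say $a$, because $\cK/F(t)$ is finite.

Let $H_N\subset\Gamma$ be the preimage of $N\subset G$, and put $n:=[G:N]$. Then
$H_N$ is open and normal, and $n/a\leq[\Gamma:H_N]\leq n$. The image of $H_N$ has
index at most $a$ in $\Delta_N/\Phi(\Delta')$, and this group surjects onto
\[
\Delta_N/\Phi(\Delta_N)\simeq\F_p^{\,2g(Y_N)}.
\]
By \eqref{eq:genusYN} we obtain
\[
\dim_{\F_p}H_N^\ab/pH_N^\ab\geq2n-\log_pa.
\]
The right side is at least $[\Gamma:H_N]$ once $n$ is large. Since $G$ is infinite,
$n$ is unbounded. This proves the first assertion.

For the second, choose a finite extension $F'/F$ over which the curve has a
rational point, and run the same argument with $\cK F'$ in place of $\cK$. The
point extends to a section by properness.
\end{proof}

Let $\Lambda$ be a finitely generated subgroup of a profinite group $Q$. We say
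that $(\Lambda,Q)$ has \textbf{property $(\tau)$} if the Cayley graphs of the
images of $\Lambda$ in the finite quotients of $Q$, with respect to a fixed finite
generating set, have expansion constants bounded below by a positive number. We
refer to \cite[Section 4.3]{Lub} for this notion. It is inherited by images under
homomorphisms $Q\to Q'$, and it is unchanged when $\Lambda$ is replaced by a
commensurable subgroup of $Q$.

\begin{cor}\label{cor:tau}
Let $\X$ be as constructed in Theorem \ref{thm:lower}, and fix an embedding
$\Qb\subset\C$. Let $\Lambda$ be the image of the topological fundamental group of
$\X(\C)$ in $\Gamma=\pi_1^{\geo}(\X/\cO_F)$. Then $(\Lambda,\Gamma)$ does not have
property $(\tau)$.
\end{cor}
\begin{proof}
The curves $Y_N(\C)$ are unramified covers of the compact hyperbolic surface
$Y:=Y_{\Phi(G)}(\C)$, and their area is proportional to $n=[G:N]$. A closed
hyperbolic surface of genus $g$ contains a non-separating simple closed geodesic of
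length $O(\log g)$, by Gromov's bound for the homological systole
\cite[2.C]{Gr}. Cut $Y_N(\C)$ along such a geodesic and glue $p$ copies
cyclically. The resulting connected surface has Cheeger constant $O(\log n/n)$,
and so has its Galois closure over $Y$. Both correspond to open subgroups of $\tG$,
because $\Phi(\Delta')\subset\Phi(\Delta_N)$.

Let $\Lambda_Y\subset\tG$ be the image of the topological fundamental group of $Y$.
By \cite[Theorem 4.3.2]{Lub}, property $(\tau)$ for $(\Lambda_Y,\tG)$ is equivalent
to a positive lower bound for the Cheeger constants of the corresponding Galois
covers of $Y$. So it fails. For compatible base points, $\Lambda_Y$ and the image
of $\Lambda$ in $\tG$ both have finite index in the image of the topological
fundamental group of $U(\C)$. They are thus commensurable, and the claim follows.
\end{proof}

\end{document}
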